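\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\lb}[1]{\langle#1\rangle}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\uZ}{\underline{Z}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title[Rigidity of almost stable self-shrinkers]{Rigidity of Almost Stable Self-shrinkers in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

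\begin{document}

\begin{abstract}
Guang and Zhu showed that for $n\le 6$, a self-shrinker in $\R^{n+1}$ that is graphical, or just $\frac12$-stable, in a large ball is a hyperplane. Their radius is not explicit and depends on an entropy bound. We prove this for properly embedded shrinkers in every dimension, with no entropy bound, and with the radius $\sqrt{2n}+\frac85$, which is optimal up to the additive constant. The rigidity holds, with an explicit radius, for $\delta$-stable shrinkers in the whole range $\delta<1$. At and slightly beyond the endpoint $\delta=1$, the only other possibilities are round cylinders and spheres. This covers shrinkers that are mean convex in a large ball, and it gives the exact optimal radius for $\delta$ close to $1$.

The main tool is a reverse stability inequality for non-flat embedded shrinkers, which also proves a conjecture of Li and Zhao.
\end{abstract}

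\maketitle

\section{Introduction}
\label{sec:intro}

The singularities of mean curvature flow are modelled on solutions that contract by dilations \cite{Hui}. Such a solution has the form $\sqrt{-t}\,\Sigma$, where the hypersurface $\Sigma^n\subset\R^{n+1}$, with unit normal $\nn$ and mean curvature $H=\dive_\Sigma\nn$, satisfies
\begin{equation}\label{eq:shrinker}
H=\tfrac12\lb{x,\nn}.
\end{equation}
One calls $\Sigma$ a \emph{self-shrinker}, or \emph{shrinker}. The basic examples are the \emph{generalized cylinders} $\Sp^k\times\R^{n-k}$, $0\le k\le n$. Here $\Sp^k$ has radius $\sqrt{2k}$, and $k=0$ stands for a hyperplane through the origin. Throughout, $n\ge2$, shrinkers are smooth, connected and without boundary, and $B_R$ is the open ball of radius $R$ about the origin.

Our first result recognizes the hyperplane from a ball only slightly larger than the one bounded by the shrinking sphere.

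\begin{theorem}\label{thm:gmain}
Let $\Sigma^n\subset\R^{n+1}$ be a properly embedded self-shrinker, and let $R=\sqrt{2n}+\frac85$. If
\begin{itemize}
\item[($\dagger$)] some connected component of $\Sigma\cap B_R$ is graphical,
\end{itemize}
then $\Sigma$ is a hyperplane.
\end{theorem}

Graphical means that $\lb{v,\nn}>0$ on that component for some constant vector $v$. No bound on the dimension, entropy, curvature or slope is assumed.

Graphical pieces of a shrinker are $\frac12$-stable. Here \emph{$\delta$-stable} means that the Dirichlet spectrum of the second variation of Gaussian area is bounded below by $-\delta$; see Section \ref{sec:stability}. To state the main theorem, for $0<\nu\le1$ let $r_m(\nu)$ be the radius of the centered ball in $\R^m$ on which the operator $-\Delta+\frac12\lb{x,\nabla\cdot}$ has first Dirichlet eigenvalue $\nu$.

\begin{theorem}\label{thm:main}
Let $0\le\delta<1$, $\nu=\frac{1-\delta}{2}$ and $R>r_n(\nu)$. If $\Sigma^n\subset\R^{n+1}$ is a properly embedded self-shrinker and
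\begin{itemize}
\item[($\ddagger$)] some connected component of $\Sigma\cap B_R$ is $\delta$-stable,
\end{itemize}
then $\Sigma$ is a hyperplane. Moreover,
\begin{equation}\label{eq:radius}
r_n(\nu)\le\sqrt{2n}+2\sqrt{\nu-1-\log\nu}.
\end{equation}
In particular, for $\delta=\frac12$ one may take $R=\sqrt{2n}+\frac85$.
\end{theorem}

The range of $\delta$ cannot be enlarged, because every generalized cylinder is $1$-stable. We show that nothing else appears at this endpoint, or slightly past it.

\begin{theorem}\label{thm:cyl}
Given $n$, there exist $R=R(n)$ and $\varepsilon=\varepsilon(n)>0$ so that any properly embedded self-shrinker $\Sigma^n\subset\R^{n+1}$ that is $(1+\varepsilon)$-stable in $B_R$ is a generalized cylinder. The same conclusion holds if $H\ge0$ on $\Sigma\cap B_R$.
\end{theorem}

Together these theorems locate the best possible radius. Let $R_*(n,\delta)$ be the supremum of those $R$ for which some non-flat properly embedded shrinker in $\R^{n+1}$ is $\delta$-stable in $B_R$.

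\begin{corollary}\label{cor:sharp}
For $0\le\delta<1$ we have
\begin{equation}\label{eq:sharp}
\sqrt{2+r_{n-1}(1-\delta)^2}\ \le\ R_*(n,\delta)\ \le\ r_n\big(\tfrac{1-\delta}{2}\big).
\end{equation}
In particular, $\sqrt{2n}<R_*(n,\frac12)<\sqrt{2n}+\frac85$. There is $\delta_n<1$ so that the first inequality in (\ref{eq:sharp}) is an equality for $\delta_n\le\delta<1$.
\end{corollary}

The lower bound comes from $\Sp^1\times\R^{n-1}$. We do not determine whether this cylinder is also extremal for $\delta=\frac12$; in $\R^3$, (\ref{eq:sharp}) gives $2.32<R_*(2,\frac12)<3.04$. The constants in Theorem \ref{thm:cyl}, and hence $\delta_n$, come from a compactness argument and are not explicit. Embeddedness cannot be dropped from any of the theorems above (Remark \ref{rmk:immersed}).

Ecker and Huisken \cite{EH} proved that entire shrinking graphs of polynomial volume growth are flat, and L.~Wang \cite{Wang} removed the growth assumption. Colding and Minicozzi \cite{CM1} classified the mean convex shrinkers, and their analysis of the bottom of the spectrum contains the case $R=\infty$, $\delta\le1$ of our results. Colding, Ilmanen and Minicozzi \cite{CIM} showed that cylinders can be recognized on a large ball, given mean convexity together with curvature and entropy bounds. For the failure of $0$-stability in large balls, see \cite{CM2,NZ}.

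The closest earlier work is by Guang and Zhu. In \cite{GZ1} they proved that for $n\le6$, an embedded shrinker of entropy at most $\lambda_0$ that is $\frac12$-stable in $B_R$ is a hyperplane, for a non-explicit $R=R(n,\lambda_0)$. In \cite{GZ2} they proved the mean convex statement of Theorem \ref{thm:cyl} under the same two restrictions. They also treated all $n$ there, assuming an entropy bound and a uniform positive lower bound for $\lb{v,\nn}$ or for $H$, with $R$ depending on both. Their limit on the dimension comes from pointwise curvature estimates for almost stable hypersurfaces. We use the following inequality instead.

\begin{theorem}\label{thm:rev}
Let $\Sigma^n\subset\R^{n+1}$ be a properly embedded self-shrinker that is not a hyperplane. Then every compactly supported Lipschitz function $\phi$ on $\Sigma$ satisfies
\begin{equation}\label{eq:rev}
\int_\Sigma\Big(\frac12-|A|^2\Big)\phi^2\,\ee^{-|x|^2/4}\le\int_\Sigma|\nabla\phi|^2\,\ee^{-|x|^2/4}.
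\end{equation}
\end{theorem}

The curvature enters (\ref{eq:rev}) with the opposite sign to the one it has in the stability inequality, so it cancels when the two are added. Theorem \ref{thm:rev} also implies that the Gaussian average of $|A|^2$ on a non-flat properly embedded shrinker is at least $\frac12$, with equality only for cylinders and spheres (Corollary \ref{cor:LZ}). This was conjectured by Li and Zhao \cite{LZ}, who obtained a weaker lower bound.

The proof of Theorem \ref{thm:rev} uses the curvatures of the largest balls touching $\Sigma$ from either side. The underlying two-point function is due to Andrews \cite{And} and Andrews--Langford--McCoy \cite{ALM}, and the gradient term in its differential inequality was found and exploited by Brendle \cite{Br1,Br2}. For closed embedded minimal hypersurfaces of spheres, Nifa \cite{Nifa} recently used the sum of the two ball curvatures to prove a quadratic form inequality that implies Perdomo's average curvature conjecture. We know that work through the account in \cite{OAI}, where the average curvature bound is proved using the maximum of the two curvatures. Theorem \ref{thm:rev} should be regarded as the Gaussian, noncompact counterpart of Nifa's inequality. We give a complete proof.

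The paper is organized as follows. Section \ref{sec:background} collects background. In Section \ref{sec:key} we deduce Theorems \ref{thm:gmain} and \ref{thm:main} from Theorem \ref{thm:rev} and an eigenvalue comparison. Theorem \ref{thm:rev} is proved in Section \ref{sec:rev}. Section \ref{sec:cyl} treats the endpoint. There the two opposite inequalities force $A$ to be almost parallel in an integral sense, and a calibration supplies the missing entropy bound.

\section{Notation and Background}
\label{sec:background}

\subsection{Geometry of self-shrinkers}

Let $\Sigma^n\subset\R^{n+1}$ be a properly embedded shrinker. It separates $\R^{n+1}$ into two components, so it has a global unit normal $\nn$. We take $A=\nabla\nn$, so that $H=\tr A$, and regard $A$ both as a bilinear form and as an endomorphism. The tangential part of a vector $v$ is $v^T$. Set
\[
\rho=\ee^{-|x|^2/4},\qquad \cL=\Delta-\tfrac12\nabla_{x^T},\qquad L=\cL+|A|^2+\tfrac12 .
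\]
The operator $\cL$ is symmetric with respect to the weight $\rho$. Differentiating (\ref{eq:shrinker}), using the Codazzi equation and $\nabla x^T=I-2HA$, gives
\begin{equation}\label{eq:dH}
2\nabla H=Ax^T,\qquad 2\nabla^2H=\nabla_{x^T}A+A-2HA^2 .
\end{equation}

\begin{lemma}[\cite{CM1}]\label{lem:ids}
On a shrinker, for any constant vector $v$,
\[
\cL|x|^2=2n-|x|^2,\qquad L\lb{v,\nn}=\tfrac12\lb{v,\nn},\qquad LH=H,\qquad LA=A.
\]
On any hypersurface, almost everywhere,
\begin{equation}\label{eq:kato}
\Big(1+\frac2{n+1}\Big)|\nabla|A||^2\le|\nabla A|^2+\frac{2n}{n+1}|\nabla H|^2 .
\end{equation}
\end{lemma}

The entropy $\lambda(\Sigma)\ge1$ is the supremum over $x_0\in\R^{n+1}$ and $t_0>0$ of the Gaussian areas $F_{x_0,t_0}(\Sigma)=(4\pi t_0)^{-n/2}\int_\Sigma\ee^{-|x-x_0|^2/4t_0}$. For complete shrinkers, properness, polynomial volume growth and finite entropy are equivalent \cite{DX,CZ}, and then $\lambda(\Sigma)=F_{0,1}(\Sigma)$ by \cite[Section 7]{CM1}.

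Let $\mu$ be the probability measure on $\Sigma$ proportional to $\rho$ times area. We write $\E[f]=\int f\,d\mu$ and $\|f\|^2=\E[|f|^2]$. The inequality $F_{0,2}\le F_{0,1}$ says that $\E[\ee^{|x|^2/8}]\le2^{n/2}$. Hence, whatever the entropy is,
\begin{equation}\label{eq:tail}
\mu\{|x|\ge r\}\le2^{n/2}\ee^{-r^2/8}.
\end{equation}

The next two results are needed only in Section \ref{sec:cyl}.

\begin{theorem}[Brendle--Tsiamis \cite{BT}; Ding--Xin \cite{DX} in the closed case]\label{thm:BT}
On a properly embedded shrinker, $\|f-\E[f]\|\le2\|\nabla f\|$ for every $f\in H^1_{\rm loc}$ with $\|f\|+\|\nabla f\|<\infty$.
\end{theorem}

\begin{theorem}[Colding--Ilmanen--Minicozzi \cite{CIM}]\label{thm:CIM}
Given $n$, $\lambda_0$ and $C$, there is $R_0$ so that an embedded shrinker $\Sigma^n\subset\R^{n+1}$ with $\lambda(\Sigma)\le\lambda_0$, and with $H\ge0$ and $|A|\le C$ on $\Sigma\cap B_{R_0}$, is a generalized cylinder.
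\end{theorem}

\subsection{Stability}
\label{sec:stability}

The following definition and lemma are from \cite{GZ1}.

\begin{definition}
An open set $U\subset\Sigma$ is \emph{$\delta$-stable} if
\begin{equation}\label{eq:stable}
\int_U\Big(|A|^2+\frac12-\delta\Big)\phi^2\rho\le\int_U|\nabla\phi|^2\rho
\end{equation}
for all Lipschitz $\phi$ with compact support in $U$. We say that $\Sigma$ is \emph{$\delta$-stable in $B_R$} if $\Sigma\cap B_R$ is $\delta$-stable.
\end{definition}

\begin{lemma}\label{lem:pos}
If $w>0$ and $Lw=\delta w$ on $U$, then $U$ is $\delta$-stable. In particular, $U$ is $\frac12$-stable if it is graphical, and $1$-stable if $H>0$ on $U$.
\end{lemma}

\begin{proof}
The left side of (\ref{eq:stable}) equals
\[
-\int_U\frac{\phi^2}{w}(\cL w)\rho=\int_U\big(|\nabla\phi|^2-|\nabla\phi-\phi\nabla\log w|^2\big)\rho .
\]
The two special cases follow from Lemma \ref{lem:ids}.
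\end{proof}

\section{Key ingredients and proof of the main theorem}
\label{sec:key}

In this section we assume Theorem \ref{thm:rev}. The other ingredient is a test function with small Rayleigh quotient that works on every shrinker.

\subsection{An eigenvalue comparison}

For $m\ge1$ and $0<\nu\le1$, put $b=m/2$ and consider the Kummer function
\begin{equation}\label{eq:kummer}
g_{m,\nu}(z)=1-\nu\sum_{i=1}^\infty\frac{(1-\nu)(2-\nu)\cdots(i-1-\nu)}{b(b+1)\cdots(b+i-1)}\,\frac{z^i}{i!}.
\end{equation}
It solves $zg''+(b-z)g'+\nu g=0$. On $[0,\infty)$ it is concave with negative derivative, so it has a single zero there, which depends continuously on $\nu$. On $\R^m$, the function $g_{m,\nu}(|x|^2/4)$ is an eigenfunction of $-\cL$ with eigenvalue $\nu$, so this zero is $r_m(\nu)^2/4$. By domain monotonicity $r_m(\nu)$ is strictly decreasing in $\nu$. From (\ref{eq:kummer}), $r_m(1)=\sqrt{2m}$ and $r_m(\nu)\to\infty$ as $\nu\to0$.

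\begin{lemma}\label{lem:comp}
Let $U$ be a component of $\Sigma\cap B_R$, where $\Sigma^n$ is a properly embedded shrinker. Let $g\in C^2[0,\infty)$ be concave and decreasing, with $g(z_0)=0$ for some $z_0\in(n/2,R^2/4)$ and $g>0$ on $[0,z_0)$. Suppose that
\begin{equation}\label{eq:sub}
zg''+\big(\tfrac n2-z\big)g'+\nu g\ge0\quad\text{on }[0,z_0].
\end{equation}
Then $\phi=\max\{g(|x|^2/4),0\}$ has compact support in $U$, does not vanish identically there, and satisfies
\[
\int_U|\nabla\phi|^2\rho\le\nu\int_U\phi^2\rho .
\]
\end{lemma}

\begin{proof}
Let $z=|x|^2/4$. Then $\cL z=\frac n2-z$ and $|\nabla z|^2\le z$. By properness, $U\cap\{z\le c\}$ is compact for each $c<R^2/4$. So $\phi$ has compact support, and $z$ attains its minimum on $U$. At the minimum $\cL z\ge0$, so $z\le n/2$ and $\phi>0$ there. Since $g''\le0$, wherever $\phi>0$ we have
\[
\cL(g(z))=|\nabla z|^2g''+\big(\tfrac n2-z\big)g'\ge zg''+\big(\tfrac n2-z\big)g'\ge-\nu g .
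\]
Multiply by $\phi\rho$ and integrate by parts.
\end{proof}

The minimum argument also shows that $\Sigma\cap B_R$ is nonempty for $R>\sqrt{2n}$.

\begin{lemma}\label{lem:radius}
Inequality (\ref{eq:radius}) holds for $n\ge2$ and $0<\nu<1$.
\end{lemma}

\begin{proof}
Set $b=n/2$, $\ell=\nu-1-\log\nu>0$ and
\[
z_0=(\sqrt b+\sqrt\ell)^2,\qquad a=\frac{\sqrt\ell}{\sqrt b+\sqrt\ell},\qquad g(z)=1-\ee^{a(z-z_0)}.
\]
From $-\log\nu\le\nu^{-1}-1$ we get $\nu\ell\le(1-\nu)^2$. As $b\ge1$, this gives $\nu\sqrt\ell\le(1-\nu)\sqrt b$, that is, $\nu\le1-a$. With $t=\frac{ab+\nu}{1-a}-az$, we compute
\[
zg''+(b-z)g'+\nu g=\nu-(1-a)\,t\,\ee^{a(z-z_0)}.
\]
Since $t\le\ee^{t-1}$ and $\frac{ab}{1-a}-az_0=-\ell$,
\[
(1-a)\,t\,\ee^{a(z-z_0)}\le(1-a)\exp\Big(\frac{\nu}{1-a}-1-\ell\Big)=\nu(1-a)\exp\Big(\frac{a\nu}{1-a}\Big)\le\nu(1-a)\ee^a\le\nu .
\]
So (\ref{eq:sub}) holds. Lemma \ref{lem:comp}, applied to a hyperplane, shows that the ball of radius $2\sqrt{z_0}$ in $\R^n$ has first Dirichlet eigenvalue at most $\nu$. Hence $r_n(\nu)\le2\sqrt{z_0}=\sqrt{2n}+2\sqrt\ell$.
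\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ be a $\delta$-stable component of $\Sigma\cap B_R$, and suppose that $\Sigma$ is not a hyperplane. Adding (\ref{eq:stable}) and (\ref{eq:rev}) gives
\begin{equation}\label{eq:sum}
\frac{1-\delta}{2}\int_U\phi^2\rho\le\int_U|\nabla\phi|^2\rho
\end{equation}
for all Lipschitz $\phi$ with compact support in $U$. By continuity there is $\nu'\in(0,\nu)$ with $r_n(\nu')<R$. Lemma \ref{lem:comp} with $g=g_{n,\nu'}$ provides a nonzero $\phi$ whose Rayleigh quotient is at most $\nu'<\frac{1-\delta}2$. This contradicts (\ref{eq:sum}).

The bound (\ref{eq:radius}) is Lemma \ref{lem:radius}. For $\delta=\frac12$ we have $\nu=\frac14$ and $\nu-1-\log\nu=\log4-\frac34<0.64$, so $r_n(\frac14)<\sqrt{2n}+\frac85$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gmain}]
Combine Lemma \ref{lem:pos} with the case $\delta=\frac12$ of Theorem \ref{thm:main}.
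\end{proof}

\begin{remark}\label{rmk:immersed}
The closed immersed shrinking curves $\gamma\subset\R^2$ of Abresch and Langer \cite{AL} have curvature $c\,\ee^{|x|^2/4}$, where $c>0$ can be arbitrarily small. Given $R$, if $c$ is small enough then every arc of $\gamma$ in $B_R$ is almost straight. Each immersed component of $\gamma\times\R^{n-1}$ in $B_R$ is then graphical and has $H>0$. So Theorems \ref{thm:gmain}--\ref{thm:cyl} fail for properly immersed shrinkers, whatever the radius.
\end{remark}

\section{The reverse stability inequality}
\label{sec:rev}

In this section $\Sigma$ is any properly embedded shrinker.

\subsection{Ball curvatures}

For distinct $x,y\in\Sigma$, define
\[
Z(x,y)=\frac{2\lb{x-y,\nn(x)}}{|x-y|^2},\qquad \oZ(x)=\sup_{y\ne x}Z(x,y),\qquad \uZ(x)=\inf_{y\ne x}Z(x,y).
\]
Reversing the normal replaces $(A,\oZ)$ by $(-A,-\uZ)$. Taylor expansion along a geodesic gives, for unit $v\in T_x\Sigma$ and locally uniformly in $(x,v)$,
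\begin{equation}\label{eq:taylor}
Z(x,\exp_xtv)=A(v,v)+\tfrac t3(\nabla_vA)(v,v)+O(t^2).
\end{equation}
In particular, all principal curvatures at $x$ lie between $\uZ(x)$ and $\oZ(x)$.

\begin{lemma}\label{lem:cont}
The function $\oZ$ is finite and continuous. At each $p\in\Sigma$, at least one of the following holds:
\begin{enumerate}
\item[(i)] $\oZ(p)=Z(p,q)$ for some $q\ne p$;
\item[(ii)] $\oZ(p)$ is the largest principal curvature at $p$;
\item[(iii)] $\oZ(p)=0$, and $\oZ\ge0$ on all of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|Z|\le2/|x-y|$, we have $\oZ\ge0$ everywhere if $\Sigma$ is noncompact. Let $x_j\to p$ and $y_j\ne x_j$. As $\Sigma$ is properly embedded, along a subsequence one of three things happens: $y_j\to q\in\Sigma\setminus\{p\}$; or $y_j=\exp_{x_j}t_jv_j$ with $t_j\to0$ and unit vectors $v_j\to v$; or $|y_j|\to\infty$. Then $Z(x_j,y_j)$ converges to $Z(p,q)$, $A(v,v)$ or $0$, respectively. In each case the limit is finite and at most $\oZ(p)$.

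Taking $x_j=p$ and a maximizing sequence $y_j$ proves finiteness and the three alternatives. Taking $Z(x_j,y_j)\ge\oZ(x_j)-1/j$ proves upper semicontinuity. Lower semicontinuity follows from the continuity of $Z(\cdot,y)$ away from $y$.
\end{proof}

As $\oZ$ need not be smooth, we work with lower barriers. The next lemma is a shrinker form of the inequality in \cite{Br2}.

\begin{lemma}\label{lem:barrier}
Let $p\in\Sigma$, $\kappa=\oZ(p)$ and $P=\kappa I-A(p)\ge0$. There are a vector $\xi\in T_p\Sigma$ and a smooth function $\zeta\le\oZ$ defined near $p$ such that, at $p$,
\begin{equation}\label{eq:barrier}
\zeta=\kappa,\qquad\nabla\zeta=P\xi,\qquad L\zeta=\kappa+2\lb{P\xi,\xi}.
\end{equation}
\end{lemma}

\begin{proof}
We treat the three cases of Lemma \ref{lem:cont}.

\emph{Case (i).} The function $y\mapsto\frac\kappa2|p-y|^2-\lb{p-y,\nn(p)}$ is nonnegative on $\Sigma$ and vanishes at $q$. So its ambient gradient at $q$,
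\[
\nn'=\nn(p)-\kappa(p-q),
\]
is normal to $\Sigma$ there. Since $\kappa=Z(p,q)$, we have $\nn'=J\nn(p)$, where $J$ is the reflection in $(p-q)^\perp$. Hence $\nn'$ is a unit vector, and $J$ maps $T_p\Sigma$ isometrically onto $T_q\Sigma$. For $x$ near $p$, set
\[
y(x)=\exp_q\big(J\exp_p^{-1}x\big),\qquad u=x-y(x),\qquad D=\tfrac12|u|^2,\qquad N=\lb{u,\nn},
\]
and let $\zeta=N/D=Z(x,y(x))$. Then $\zeta\le\oZ$ and $\zeta(p)=\kappa$.

All that follows is evaluated at $p$, where $N=\kappa D$ and $\nn'=\nn-\kappa u$. Let $\xi=-u^T/D$. For $v\in T_p\Sigma$,
\[
\partial_vu=v-Jv=-\lb{\xi,v}u .
\]
Therefore $\nabla D=-2D\xi$ and $\nabla N=-D(\kappa I+A)\xi$, which gives $\nabla\zeta=P\xi$.

Using $\Delta\nn=\nabla H-|A|^2\nn$ and (\ref{eq:dH}), we find
\begin{align*}
\Delta D&=\lb{\Delta u,u}+2D|\xi|^2,\\
\Delta N&=\lb{\Delta u,\nn}+2D\,A(\xi,\xi)-\tfrac D2A(\xi,p^T)-\kappa D|A|^2 .
\end{align*}
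Substituting in $D\Delta\zeta=\Delta N-\kappa\Delta D-2\lb{\nabla\zeta,\nabla D}$ gives
\begin{equation}\label{eq:lap}
\Delta\zeta=\frac{\lb{\Delta u,\nn'}}{D}+2\lb{P\xi,\xi}-\tfrac12A(\xi,p^T)-\kappa|A|^2 .
\end{equation}

The map $y(x)$ takes unit speed geodesics through $p$ to unit speed geodesics through $q$. So $\Delta u=-H\nn+H'\nn'$, where $H'=\frac12\lb{q,\nn'}$ by the shrinker equation at $q$. Now $\lb{\nn,\nn'}=1-\kappa^2D$ and $\lb{p,u}=-D\lb{p^T,\xi}+2H\kappa D$. Thus
\[
2H'=\lb{p-u,\nn-\kappa u}=2H(1-\kappa^2D)+\kappa D\big(1+\lb{p^T,\xi}\big),
\]
and $\lb{\Delta u,\nn'}=\frac{\kappa D}2\big(1+\lb{p^T,\xi}\big)$. Equation (\ref{eq:lap}) becomes
\[
\Delta\zeta=\tfrac\kappa2+\tfrac12\lb{p^T,P\xi}+2\lb{P\xi,\xi}-\kappa|A|^2,
\]
which is the last identity in (\ref{eq:barrier}).

\emph{Case (ii).} For a unit vector $v\in\ker P$, the left side of (\ref{eq:taylor}) is at most $\kappa=A(v,v)$ for both signs of $t$. Hence $(\nabla_vA)(v,v)=0$. By the Codazzi equation $\nabla A$ is a symmetric $3$-tensor, so by polarization it vanishes on $(\ker P)^3$. Fix a unit vector $e\in\ker P$. There is then $\xi\perp\ker P$ with
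\[
(\nabla_vA)(e,e)=\lb{P\xi,v}\qquad\text{for all }v\in T_p\Sigma .
\]
Extend $e$ and $\xi$ by parallel transport along radial geodesics from $p$, and let $t(x)=\lb{\exp_p^{-1}x,e}$. Define
\[
\zeta=\frac{A(e+t\xi,e+t\xi)}{|e+t\xi|^2}=\frac{A(e,e)+2tA(e,\xi)+t^2A(\xi,\xi)}{1+t^2|\xi|^2}.
\]
This is at most the largest principal curvature, so $\zeta\le\oZ$. At $p$ we have $\zeta=\kappa$ and $A(e,\xi)=0$. Hence $\nabla\zeta=(\nabla A)(e,e)=P\xi$, and
\[
\Delta\zeta=(\Delta A)(e,e)+4(\nabla_eA)(e,\xi)-2\lb{P\xi,\xi}=(\Delta A)(e,e)+2\lb{P\xi,\xi},
\]
by the Codazzi equation again. Now use $LA=A$.

\emph{Case (iii).} Take $\zeta=0$ and $\xi=0$.
\end{proof}

\subsection{Proof of the inequality}

The gradient terms for the two sides of $\Sigma$ combine well when they are added (compare \cite{Nifa}). Set $\omega=\oZ-\uZ$, a continuous nonnegative function.

\begin{proposition}\label{prop:osc}
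Suppose that $\Sigma$ is neither a hyperplane nor a round sphere. Then $\omega>0$. For each $p\in\Sigma$ there is a smooth function $\sigma\le\omega$ near $p$, with $\sigma(p)=\omega(p)$, such that
\begin{equation}\label{eq:logsigma}
\cL\log\sigma\ge\tfrac12-|A|^2+|\nabla\log\sigma|^2\qquad\text{at }p .
\end{equation}
\end{proposition}

\begin{proof}
If $\omega(p)=0$, then $Z(p,\cdot)$ is constant, so $\Sigma$ lies in a hyperplane or a round sphere. Being open and closed there, it is the whole hyperplane or sphere. Hence $\omega>0$.

Apply Lemma \ref{lem:barrier} with the normals $\pm\nn$ to obtain $\zeta^\pm$, $\xi^\pm$ and $P^\pm$, and let $\sigma=\zeta^++\zeta^-$. The operators $P^+=\oZ I-A$ and $P^-=A-\uZ I$ are diagonal in a principal basis at $p$, with entries $P_i^\pm\ge0$ satisfying $P_i^++P_i^-=\sigma(p)$. By the Cauchy--Schwarz inequality, at $p$,
\[
|\nabla\sigma|^2=\sum_i\big(P_i^+\xi_i^++P_i^-\xi_i^-\big)^2\le\sigma\sum_i\big(P_i^+(\xi_i^+)^2+P_i^-(\xi_i^-)^2\big).
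\]
So (\ref{eq:barrier}) gives $L\sigma\ge\sigma+2|\nabla\sigma|^2/\sigma$ at $p$, which is (\ref{eq:logsigma}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
The shrinking sphere has $|A|^2=\frac12$ and satisfies (\ref{eq:rev}) trivially, so we may assume that Proposition \ref{prop:osc} applies. Choose a connected, relatively compact, smooth domain $U\subset\Sigma$ containing the support of $\phi$; take $U=\Sigma$ if $\Sigma$ is closed. Let $\psi>0$ be the first Dirichlet eigenfunction of $-\cL+|A|^2-\frac12$ on $U$, with eigenvalue $\theta$. It suffices to show that $\theta\ge0$.

The continuous function $\psi\omega$ is positive in $U$ and vanishes on $\partial U$, so it has an interior maximum point $p$. With $\sigma$ as in Proposition \ref{prop:osc}, the function $\log\psi+\log\sigma$ has a local maximum at $p$. There $|\nabla\log\psi|=|\nabla\log\sigma|$, and
\[
0\ge\cL\log\psi+\cL\log\sigma\ge\big(|A|^2-\tfrac12-\theta-|\nabla\log\psi|^2\big)+\big(\tfrac12-|A|^2+|\nabla\log\sigma|^2\big)=-\theta .\qedhere
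\]
\end{proof}

We can now settle the conjectures posed in the introduction of \cite{LZ}.

\begin{corollary}\label{cor:LZ}
A properly embedded shrinker that is not a hyperplane satisfies $\int_\Sigma|A|^2\rho\ge\frac12\int_\Sigma\rho$. Equality holds if and only if $\Sigma=\Sp^k\times\R^{n-k}$, up to rotation, for some $1\le k\le n$.
\end{corollary}

\begin{proof}
We may assume that $\int_\Sigma|A|^2\rho<\infty$. Cutting off at infinity, (\ref{eq:rev}) then extends to $\phi=1+t\eta$, where $\eta\in C_c^\infty(\Sigma)$ and $t\in\R$. Taking $t=0$ gives the inequality. If equality holds, the term linear in $t$ must vanish for every $\eta$, so $|A|^2\equiv\frac12$. By \cite{CL}, a complete shrinker with polynomial volume growth and $|A|^2\le\frac12$ is a generalized cylinder. Conversely, $|A|^2\equiv\frac12$ on $\Sp^k\times\R^{n-k}$ for $k\ge1$.
\end{proof}

\section{Rigidity of cylinders and the optimal radius}
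\label{sec:cyl}

Suppose that the first assertion of Theorem \ref{thm:cyl} fails in some dimension $n$. Then for each large integer $j$ there is a properly embedded shrinker $\Sigma_j$, not a generalized cylinder, that is $(1+\ee^{-j})$-stable in $B_j$. We will show that a subsequence converges smoothly to a cylinder, contradicting Theorem \ref{thm:CIM}. As in \cite{CIM}, the starting point is that the second fundamental form is almost parallel. Here we have neither curvature nor entropy bounds, so we work with integrals against the probability measure $\mu$.

We usually omit the index, and write $R=j$, $\varepsilon=\ee^{-j}$ and $V=|A|^2-\frac12$. We write $a\approx0$ if the sequence $a=a_j$ is $O(R^{-m})$ for every $m$. Such sequences are preserved by taking square roots and by multiplying by powers of $R$. Constants $C$ depend only on $n$.

\subsection{Integral curvature estimates}

Let $\|f\|_*^2=\|\nabla f\|^2+\varepsilon\|f\|^2$. Together, (\ref{eq:stable}) and (\ref{eq:rev}) give $|\E[Vf^2]|\le\|f\|_*^2$ for Lipschitz $f$ with compact support in $\Sigma\cap B_R$. By polarization and scaling, any two such functions satisfy
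\begin{equation}\label{eq:bil}
|\E[Vf_1f_2]|\le\|f_1\|_*\|f_2\|_* .
\end{equation}

Fix a cutoff $0\le\phi\le1$ with $\phi=1$ on $B_{R-3}$, $\phi=0$ outside $B_{R-2}$ and $|\nabla\phi|\le1$. By (\ref{eq:tail}), $\mu\{|x|\ge R-4\}\approx0$. For large $j$ it follows that
\begin{equation}\label{eq:cut}
\|\phi\|_*\approx0,\qquad\E[|A|^2\phi^2]\le1,\qquad\E[|A|^2|\nabla\phi|^2]\approx0 .
\end{equation}
The second statement is (\ref{eq:bil}) with $f_1=f_2=\phi$. For the third, take $f_1=f_2$ to be a $1$-Lipschitz cutoff that equals $1$ for $R-3\le|x|\le R-2$ and vanishes unless $R-4\le|x|\le R-1$.

\begin{lemma}\label{lem:parallel}
We have $\|\phi\nabla A\|\approx0$ and $\E[\min(V^2,1)]\approx0$.
\end{lemma}

\begin{proof}
Both $T=H$ and $T=A$ solve $\cL T=-VT$. Integrating by parts against $\phi^2T$ gives
\begin{equation}\label{eq:T}
\|\nabla(\phi T)\|^2=\E[V\phi^2|T|^2]+\E[|T|^2|\nabla\phi|^2].
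\end{equation}
In both cases the last term is $\approx0$, by (\ref{eq:cut}) and $H^2\le n|A|^2$.

First take $T=H$. In $B_R$ we have $|H|\le R/2$ and $|\nabla H|\le R|A|/2$, so $\|\phi H^2\|_*\le CR^2$ by (\ref{eq:cut}). Then (\ref{eq:bil}) with $f_1=\phi$ and $f_2=\phi H^2$ gives $\E[V\phi^2H^2]\approx0$. Hence $\|\nabla(\phi H)\|\approx0$, and so $\|\phi\nabla H\|\approx0$.

Next take $T=A$, and argue as in \cite{SSY}. Let $K=|\nabla A|^2-|\nabla|A||^2\ge0$. By (\ref{eq:T}), and (\ref{eq:bil}) with $f_1=f_2=\phi|A|$,
\[
\E[\phi^2K]=\|\nabla(\phi A)\|^2-\|\nabla(\phi|A|)\|^2\le\varepsilon\,\E[|A|^2\phi^2]+\E[|A|^2|\nabla\phi|^2]\approx0 .
\]
Inequality (\ref{eq:kato}) gives $|\nabla A|^2\le\frac{n+3}2K+n|\nabla H|^2$. Thus $\|\phi\nabla A\|\approx0$.

Finally, $|\min(V,1)|\le1$ and $|\nabla\min(V,1)|\le3|\nabla A|$, so $\|\phi\min(V,1)\|_*$ is bounded. By (\ref{eq:bil}), $\E[\phi^2V\min(V,1)]\approx0$. Since $V\min(V,1)\ge\min(V^2,1)$ and $\mu\{\phi\ne1\}\approx0$, the second claim follows.
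\end{proof}

We may now also cut off in the curvature. Let $\chi=\phi\,\beta(|A|^2)$, where $\beta=1$ on $[0,1]$, $\beta=0$ on $[2,\infty)$, and $\beta$ is linear in between. On the support of $\chi$ we have $|A|^2\le2$ and $|x|\le R$. Lemma \ref{lem:parallel} gives
\begin{equation}\label{eq:chi}
\mu\{\chi\ne1\}\approx0,\qquad\|\nabla\chi\|\approx0,\qquad\|\chi\nabla A\|\approx0 .
\end{equation}

\begin{lemma}\label{lem:W}
The tensor $W=A-2HA^2$ satisfies $\|\chi W\|\approx0$.
\end{lemma}

\begin{proof}
By (\ref{eq:dH}), $\|\chi W\|^2=\E[\chi^2\lb{W,2\nabla^2H-\nabla_{x^T}A}]$. Integration by parts gives
\[
\E[\chi^2\lb{W,\nabla^2H}]=-\E\big[\lb{\nabla H,\ \dive(\chi^2W)-\tfrac12\chi^2Wx^T}\big].
\]
On the support of $\chi$ we have $|W|\le C$ and $|\nabla W|+|\nabla H|\le C|\nabla A|$. Therefore
\[
\|\chi W\|^2\le C\|\chi\nabla A\|\big(\|\nabla\chi\|+\|\chi\nabla A\|+R\big)\approx0 .\qedhere
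\]
\end{proof}

\subsection{Finding the cylinder}

For functions or tensors $f_j$ on $\Sigma_j$, we say that $f_j\to0$ \emph{in measure} if $\mu\{|f_j|>\eta\}\to0$ for each $\eta>0$. This property survives multiplication by polynomials in $x$, $\nn$ and $A$, by (\ref{eq:tail}) and (\ref{eq:chi}). So far we know that $V$, $W$ and $\nabla H$ tend to $0$ in measure.

\begin{lemma}\label{lem:proj}
After passing to a subsequence and choosing the normals suitably, there is an orthogonal projection $\Pi$ of $\R^{n+1}$, of rank $k+1$ with $1\le k\le n$, such that
\begin{equation}\label{eq:normal}
\Pi x-\sqrt{2k}\,\nn\to0\quad\text{in measure}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $A$ and $W$ to symmetric endomorphisms of $\R^{n+1}$ that annihilate $\nn$, and consider the matrix-valued function
\[
Q=2HA+\nn\otimes\nn .
\]
In a tangent direction $v$, the matrix $A$ has derivative $\nabla_vA-\nn\otimes A^2v-A^2v\otimes\nn$. Hence
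\[
\partial_vQ=2(\nabla_vH)A+2H\nabla_vA+\nn\otimes Wv+Wv\otimes\nn .
\]
By (\ref{eq:chi}) and Lemma \ref{lem:W}, the gradients of $\chi H$ and of the entries of $\chi Q$ tend to $0$ in $L^2(\mu)$. These functions are uniformly bounded. Choose the normals so that $\E[\chi H]\ge0$. By Theorem \ref{thm:BT}, along a subsequence there are a constant $h\ge0$ and a constant symmetric matrix $\Pi$ with
\[
H-h\to0,\qquad Q-\Pi\to0\qquad\text{in measure}.
\]

Now use the identities
\[
Q^2-Q=-2HW,\qquad\tr Q=2H^2+1,\qquad Qx=4H\nabla H+2H\nn,
\]
the last of which follows from (\ref{eq:shrinker}) and (\ref{eq:dH}). The first shows that $\Pi^2=\Pi$. The second shows that $\Pi$ has rank $k+1$, where $k=2h^2$. The third then gives (\ref{eq:normal}). If $k=0$, then $A=W+2HA^2\to0$ in measure, contradicting $V\to0$.
\end{proof}

Let $\cC=\{|\Pi x|=\sqrt{2k}\}$, a rotation of $\Sp^k\times\R^{n-k}$. We next bound the entropy by calibration. A similar use of the divergence theorem, with a constant vector field, appears in \cite{LZ}.

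\begin{lemma}\label{lem:entropy}
Along this subsequence, $\limsup\lambda(\Sigma_j)\le\lambda(\cC)$.
\end{lemma}

\begin{proof}
Let $y=\Pi x$, and consider the Lipschitz vector field $X=y/\max\{|y|,\sqrt{2k}\}$ on $\R^{n+1}$. It satisfies $|X|\le1$ and
\[
\rho^{-1}\dive(\rho X)=
\begin{cases}
\big(k+1-\frac12|y|^2\big)/\sqrt{2k}>0&\text{if }|y|<\sqrt{2k},\\[2pt]
k/|y|-\frac12|y|<0&\text{if }|y|>\sqrt{2k}.
\end{cases}
\]
Let $\Omega_j$ be the component of $\R^{n+1}\setminus\Sigma_j$ with outward normal $\nn$. The divergence theorem applies because of the Gaussian decay, and gives
\[
\int_{\Sigma_j}\lb{X,\nn}\rho=\int_{\Omega_j}\dive(\rho X)\le\int_{\{|y|<\sqrt{2k}\}}\dive(\rho X)=\int_{\cC}\rho .
\]
That is, $\lambda(\Sigma_j)\,\E[\lb{X,\nn}]\le\lambda(\cC)$. By (\ref{eq:normal}), $X-\nn\to0$ in measure, so $\E[\lb{X,\nn}]\to1$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:cyl} and Corollary \ref{cor:sharp}}

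\begin{proof}[Proof of Theorem \ref{thm:cyl}]
The $\Sigma_j$ are minimal in the metric $\ee^{-|x|^2/2n}\delta_{il}$, and by Lemma \ref{lem:entropy} their areas are locally uniformly bounded. By Allard's compactness theorem \cite{All}, a further subsequence converges to an integral varifold $\Sigma_\infty$ that is stationary in this metric. By (\ref{eq:tail}), no Gaussian area is lost at infinity, so
\[
1\le F_{0,1}(\Sigma_\infty)=\lim\lambda(\Sigma_j)\le\lambda(\cC)=F_{0,1}(\cC).
\]
By (\ref{eq:normal}), $|\Pi x|-\sqrt{2k}\to0$ in measure, so $\Sigma_\infty$ is supported in $\cC$. As $k\ge1$, the cylinder $\cC$ is connected. The constancy theorem \cite[\S41]{Sim} shows that $\Sigma_\infty$ is an integer multiple of $\cC$, and the displayed bounds force this integer to be $1$.

Allard's regularity theorem and elliptic estimates now show that $\Sigma_j\to\cC$ smoothly, with multiplicity one, on compact sets. On $\cC$ we have $H=\sqrt{k/2}$ and $|A|^2=\frac12$. Let $R_0$ be given by Theorem \ref{thm:CIM} for $\lambda_0=\lambda(\cC)+1$ and $C=1$. For large $j$ we have $\lambda(\Sigma_j)\le\lambda_0$, and $H>0$ and $|A|\le1$ on $\Sigma_j\cap B_{R_0}$. So $\Sigma_j$ is a generalized cylinder. This contradiction proves the first assertion.

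Now suppose that $H\ge0$ on $\Sigma\cap B_R$. Since $LH=H$, on each component of $\Sigma\cap B_R$ either $H>0$ or $H\equiv0$. If $H$ vanishes on some component, then it vanishes on $\Sigma$ by unique continuation. In that case $x$ is everywhere tangent to $\Sigma$, so $\Sigma$ is a smooth cone, hence a hyperplane. Otherwise $\Sigma$ is $1$-stable in $B_R$ by Lemma \ref{lem:pos}, and the first assertion applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The upper bound in (\ref{eq:sharp}) follows from Theorem \ref{thm:main}. Put $s=1-\delta$. On $\Sp^k\times\R^{n-k}$ with $k\ge1$ we have $L=\cL+1$. For $k<n$, separation of variables shows that this cylinder is $\delta$-stable in $B_R$ exactly when
\[
R^2\le2k+r_{n-k}(s)^2 .
\]
The sphere $\Sp^n$ is $\delta$-stable in $B_R$ exactly when $R^2\le2n$. Taking $k=1$ gives the lower bound in (\ref{eq:sharp}). For $\delta=\frac12$ this bound exceeds $\sqrt{2n}$, because $r_{n-1}(\frac12)^2>2(n-1)$.

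Let $0<s<1$ and $m\ge2$. Applying Lemma \ref{lem:comp} with $g=g_{m,s}$ to $\Sp^1\times\R^{m-1}$, we see that the ball of radius $(r_m(s)^2-2)^{1/2}$ in $\R^{m-1}$ has first Dirichlet eigenvalue at most $s$. Hence $r_m(s)^2\ge2+r_{m-1}(s)^2$. Also $r_1(s)^2>2$. Consequently no non-flat generalized cylinder is $\delta$-stable in $B_R$ once $R^2>2+r_{n-1}(s)^2$.

Finally, choose $\delta_n\in(0,1)$ so that $r_{n-1}(1-\delta_n)$ exceeds the radius $R(n)$ of Theorem \ref{thm:cyl}. Suppose that $\delta_n\le\delta<1$, that $R^2>2+r_{n-1}(1-\delta)^2$, and that $\Sigma$ is $\delta$-stable in $B_R$. Then $\Sigma$ is a generalized cylinder by Theorem \ref{thm:cyl}, and it is flat by the previous paragraph.
\end{proof}

\begin{thebibliography}{ALM13}

\bibitem[AL86]{AL} U. Abresch and J. Langer, \emph{The normalized curve shortening flow and homothetic solutions}, J. Differential Geom. \textbf{23} (1986), 175--196.

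\bibitem[All72]{All} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem[And12]{And} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem[ALM13]{ALM} B. Andrews, M. Langford and J. McCoy, \emph{Non-collapsing in fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 23--32.

\bibitem[Bre13]{Br1} S. Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. \textbf{211} (2013), 177--190.

\bibitem[Bre15]{Br2} S. Brendle, \emph{A sharp bound for the inscribed radius under mean curvature flow}, Invent. Math. \textbf{202} (2015), 217--237.

\bibitem[BT24]{BT} S. Brendle and R. Tsiamis, \emph{Eigenvalue estimates for shrinkers}, arXiv:2402.11803.

\bibitem[CL13]{CL} H.-D. Cao and H. Li, \emph{A gap theorem for self-shrinkers of the mean curvature flow in arbitrary codimension}, Calc. Var. Partial Differential Equations \textbf{46} (2013), 879--889.

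\bibitem[CZ13]{CZ} X. Cheng and D. Zhou, \emph{Volume estimate about shrinkers}, Proc. Amer. Math. Soc. \textbf{141} (2013), 687--696.

\bibitem[CIM15]{CIM} T. H. Colding, T. Ilmanen and W. P. Minicozzi II, \emph{Rigidity of generic singularities of mean curvature flow}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 363--382.

\bibitem[CM12]{CM1} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. \textbf{175} (2012), 755--833.

\bibitem[CM23]{CM2} T. H. Colding and W. P. Minicozzi II, \emph{A strong Frankel theorem for shrinkers}, arXiv:2306.08078.

\bibitem[DX13]{DX} Q. Ding and Y. L. Xin, \emph{Volume growth, eigenvalue and compactness for self-shrinkers}, Asian J. Math. \textbf{17} (2013), 443--456.

\bibitem[EH89]{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. \textbf{130} (1989), 453--471.

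\bibitem[GZ15]{GZ1} Q. Guang and J. J. Zhu, \emph{Rigidity and curvature estimates for graphical self-shrinkers}, arXiv:1510.06061.

\bibitem[GZ16]{GZ2} Q. Guang and J. J. Zhu, \emph{On the rigidity of mean convex self-shrinkers}, arXiv:1603.09435.

\bibitem[Hui90]{Hui} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[LZ26]{LZ} F. Li and Y. Zhao, \emph{Gaussian-weighted curvature gaps for self-shrinkers}, arXiv:2606.14360.

\bibitem[NZ24]{NZ} K. Naff and J. J. Zhu, \emph{Half-space intersection properties for minimal hypersurfaces}, arXiv:2401.09669.

\bibitem[Nif26]{Nifa} Nifa, preprint, 2026; cited as described in \cite[Sections 1 and 3.1]{OAI}.

\bibitem[Ope26]{OAI} OpenAI, \emph{The Solomon--Yau least-volume theorem}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[SSY75]{SSY} R. Schoen, L. Simon and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

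\bibitem[Sim83]{Sim} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.

\bibitem[Wan11]{Wang} L. Wang, \emph{A Bernstein type theorem for self-similar shrinkers}, Geom. Dedicata \textbf{151} (2011), 297--303.

\end{thebibliography}

\end{document}
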